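\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Q}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand\calH{\mathcal H}
\newcommand\calK{\mathcal K}
\newcommand\calV{\mathcal V}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\ddb{i\partial\bar\partial}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\IH{IH}
\DeclareMathOperator\sing{sing}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Lel{Lel}
\DeclareMathOperator\Imag{Im}

\begin{document}
\title{Purity for Singularities of Normal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

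\begin{abstract}
We prove a purity theorem for the singular locus of an admissible normal
function. At each of its points this locus has codimension at most
$\delta+1$, where $\delta$ is the drop in the Hodge number $h^{-1,0}$ at
that point. Its codimension is also at most $\rho+1$, where $\rho$ is the
rank of the curvature of the biextension metric. Both bounds are sharp, and
no hypothesis is made on the boundary or on the level of the variation. We
deduce a numerical condition which forces singularities to exist, a
condition under which they persist in families, and a form of the Hodge
conjecture as a strict inequality for the volume of the biextension metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $j:S\hookrightarrow\bar S$ be a dense Zariski open subset of a smooth,
connected complex algebraic variety of dimension $d$. Fix a torsion free
integral variation of Hodge structure $\calH$ of weight $-1$ on $S$, a
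polarization $Q$, and an admissible normal function $\nu$, which we view as
an extension
$$
   0\to\calH\to\calV\to\ZZ\to0 .
$$
For $s\in\bar S$, the underlying extension of local systems has a class
$\sing_s(\nu)\in(R^1j_*\calH_\QQ)_s$. The \emph{singular locus} of $\nu$ is
$$
   \Sigma=\{\,s\in\bar S\mid\sing_s(\nu)\neq0\,\}.
$$
As the support of a section of a constructible sheaf, $\Sigma$ is Zariski
closed. It has codimension at least $2$, because $\sing_s(\nu)$ lies in
local intersection cohomology~\cite{BFNP}.

The Hodge conjecture is equivalent to the statement that $\Sigma$ is
non-empty for certain normal functions on linear
systems~\cite{GG,BFNP}. Brosnan and Pearlstein~\cite{BP} showed that, along
a normal crossing boundary, singularities cause the archimedean height to
jump. One would like to use this to produce singularities or to move them
in families, which raises two questions.

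\begin{query}\label{Q1}
How small can a component of $\Sigma$ be?
\end{query}

\begin{query}\label{Q2}
Is there a numerical condition which forces $\Sigma$ to be non-empty?
\end{query}

Our answers involve two invariants. The space
$H_s=(j_*\calH_\QQ)_s$ of local monodromy invariants carries a mixed Hodge
structure of weights $\leq-1$. Set
\begin{equation}\label{delta}
   \delta(s)=h^{-1,0}(\calH)-h^{-1,0}(\Gr^W_{-1}H_s).
\end{equation}
For a nodal degeneration, $\delta(s)$ is the dimension of the span of the
vanishing cycles. Next, let $\beta$ be the \emph{Betti form} of $\nu$
(see~\eqref{beta}). It is a closed semi-positive $(1,1)$-form on $S$, equal
to the curvature of the biextension line bundle up to a positive
constant~\cite{Hain}. Let $\rho$ be its maximal rank. Griffiths
transversality gives $\rho\leq h^{-1,0}(\calH)$.

Write $\codim_s\Sigma$ for the least codimension of a component of $\Sigma$
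through $s$. The main result answers Q\ref{Q1}.

\begin{theorem}\label{purity}
For every $s\in\Sigma$,
$$
   \codim_s\Sigma\leq1+\min\{\delta(s),\rho\}.
$$
\end{theorem}

\begin{proof} See \S\ref{sec:purity}. \end{proof}

Taking $s$ to be a general point of a component of $\Sigma$, we obtain a
bound for each component.

\begin{example}\label{banana}
Let $C$ consist of two rational curves meeting in $g+1$ nodes, where
$g\geq1$. Mark a point $p$ on one component and a point $q$ on the other.
On the base of a versal deformation of $(C,p,q)$, let $\nu$ be the class of
$p-q$ in the Jacobian. A boundary point is non-singular if and only if some
rational $1$-chain from $q$ to $p$ has intersection number zero with every
cycle vanishing there. Any $g$ of the $g+1$ vanishing cycles are
independent, so such a chain exists as soon as one node is smoothed. The sum
of all $g+1$ cycles, suitably oriented, meets every such chain with
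multiplicity $1$. Thus $\Sigma$ has codimension $g+1$ at $C$. Since
$\delta=g$ and $\rho\leq g$, both bounds in Theorem~\ref{purity} are
attained.
\end{example}

We now turn to Q\ref{Q2}. The extension of $\beta$ by zero is a closed
positive current $T$ on $\bar S$. Let $\lambda\in H^2(\bar S,\RR)$ be its
class.

\begin{theorem}\label{global}
Suppose that $\bar S$ is projective.
\begin{itemize}
\item[(a)] If $\Sigma=\emptyset$, then $\lambda^{\rho+1}=0$. If every
component $Z$ of $\Sigma$ has codimension $\rho+1$, then
$\lambda^{\rho+1}=\sum_Zm_Z[Z]$ with all $m_Z>0$.
\item[(b)] If $W\subset\bar S$ is an irreducible closed subvariety of
dimension $m$ which meets $S$ and does not meet $\Sigma$, then
$\int_{W\cap S}\beta^m=\lambda^m\cdot W$.
\item[(c)] If $\lambda$ is a K\"ahler class, then
$\int_S\beta^d\leq\lambda^d$, with equality if and only if
$\Sigma=\emptyset$.
\end{itemize}
\end{theorem}

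\begin{proof} See \S\ref{sec:global}. \end{proof}

In particular, if $\bar S=\mathbb P^d$ with $d>h^{-1,0}(\calH)$, then every
admissible normal function with $\beta\neq0$ has singularities.

\subsection{Applications}

\subsection*{Hyperplane Sections}
Let $X$ be smooth and projective of dimension $2n$, let $L$ be very ample,
and let $\zeta\in H^{2n}(X,\QQ(n))$ be a non-zero primitive Hodge class. For
smooth $Y\in|L|$, let $\calH_Y$ be the quotient of $H^{2n-1}(Y)(n)$ by
$H^{2n-1}(X)(n)$. Pulling back the sequence
\begin{equation}\label{ggseq}
   0\to\calH_Y\to H^{2n}(X,Y)(n)\to H^{2n}_{\rm prim}(X)(n)\to0
\end{equation}
along a multiple of $\zeta$ gives an admissible normal function
$\nu_\zeta$. By~\cite{GG,BFNP}, the Hodge conjecture holds if and only if
each $\nu_\zeta$ becomes singular when $L$ is replaced by a suitable power.
On a projective space, $\lambda$ is K\"ahler unless $\beta=0$, and $\beta=0$
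implies $\Sigma=\emptyset$. So Theorem~\ref{global}(c) has the following
consequence.

\begin{corollary}
The Hodge conjecture holds if and only if, for every triple $(X,L,\zeta)$,
there is a power $L^k$ for which the Betti form of $\nu_\zeta$ satisfies
$\int\beta^d<\lambda^d$, where $d=\dim|L^k|$.
\end{corollary}

Schnell~\cite{Schnell} observed that an algebraic curve in the zero locus of
$\nu_\zeta$ leads to a singularity. Much less than vanishing is needed.

\begin{theorem}\label{exist}
Let $W\subset|L|$ be an irreducible closed subvariety whose general member
is smooth. Suppose that the restriction of $\beta$ to $W$ has rank less than
$\dim W$. This is automatic if $\dim W>h^{-1,0}(\calH)$. Then
$\zeta|_Y\neq0$ in $H^{2n}(Y,\QQ)$ for some $Y\in W$. If $n\leq2$, it
follows that $\zeta$ pairs non-trivially with an algebraic cycle.
\end{theorem}

\subsection*{Deformations}
Now let $(X_t,L_t,\zeta_t)$ be a family of such triples over a smooth
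connected variety $A$, with $\zeta_t$ a flat section. Assume that the linear
systems $|L_t|$ form a projective bundle $\bar S\to A$. Then~\eqref{ggseq}
defines a normal function $\nu$ on an open subset of $\bar S$.

\begin{corollary}\label{spread}
Suppose that $\nu$ is singular at $s=(0,Y_0)$. Let $c$ be the codimension at
$Y_0$ of the set of $Y\in|L_0|$ with $\zeta_0|_Y\neq0$. Then there is a
closed subvariety of $A$ through $0$, of codimension at most
$\delta(s)+1-c$, over which every $\zeta_t$ is non-zero on some member of
$|L_t|$. In particular, if $c=\delta(s)+1$, this holds for all $t\in A$.
\end{corollary}

Theorem~\ref{exist} and Corollary~\ref{spread} are proved in
\S\ref{sec:hyper}.

\begin{remark}
These results fall short of the existence statement which the Hodge
conjecture requires. The inequality $\dim|L|>h^{-1,0}$ is restrictive. It
holds for an intersection of two quadrics in $\mathbb P^6$, where the two
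sides are $6$ and $2$, but the conjecture is classical in that case. We do
not claim any new case of the conjecture.
\end{remark}

\subsection{Outline}
In \S\ref{sec:reg} we check that the potentials of $T$ are bounded away from
$\Sigma$ and have positive Lelong numbers on $\Sigma$. It follows that, for
$k<\codim_s\Sigma$, the form $\beta^k$ has a positive Lelong number at $s$.
This gives the bound involving $\rho$. The main step, in
\S\ref{sec:purity}, is to show that the part of $\calH$ which survives at $s$
cannot contribute to this Lelong number. Up to an arbitrarily small multiple
of $\beta$, its contribution to $\beta$ is dominated by the complex Hessian
of a bounded function.

\subsection{Related Work}
The curvature of the biextension metric was computed by Hain~\cite{Hain};
see also~\cite{PP}. We rely on the positivity of the asymptotic height
pairing proved in~\cite{BP}. That paper also states that the normalized
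height is bounded near a non-singular normal crossing point. We include a
proof because we need explicit potentials. For abelian schemes the
asymptotics of the metric are studied in~\cite{BHJ}. The rank and the volume
of $\beta$ are the subject of work of Gao and Zhang~\cite{GZ1,GZ2}.

The relation $\lambda^{\rho+1}=0$ extends the relation $\theta^{g+1}=0$ on
an abelian scheme, which follows from~\cite{DM}. The
invariant~\eqref{delta} is modeled on the $\delta$-invariant in Ng\^o's
support theorem~\cite{Ngo}. In our setting there is in general no algebraic
group action to which his method could be applied.

\section{The Betti Form}\label{sec:betti}

\subsection*{Lifts}
We normalize $Q$ so that $\|x\|^2=i^{p-q}Q(x,\bar x)$ on $\calH^{p,q}$. Then
$|Q(x,y)|\leq\|x\|\,\|y\|$, and $F^0\calH$ is isotropic. A \emph{lift} is a
local section of $\calV$ which maps to $1$. Since
$\calH_\RR\cong\calH_\CC/F^0$, there is a unique real $C^\infty$ lift $r$
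with values in $F^0\calV$.

Write $\nabla r=a+\bar a$, where $a$ is a form of type $(1,0)$. By
transversality, $a$ has values in $F^{-1}\calH$. Since $F^0\calV$ is
holomorphic, $\bar a$ has values in $F^0\calH$. Hence $a$ has values in
$F^{-1}\cap\bar F^0=\calH^{-1,0}$. We define
\begin{equation}\label{beta}
   \beta=\tfrac12Q(\nabla r\wedge\nabla r).
\end{equation}
This is the $(1,1)$-form attached to the hermitian form
$\xi\mapsto\|a(\xi)\|^2$. So it is semi-positive of rank at most $h^{-1,0}$,
and it vanishes identically only if $r$ is flat.

\begin{lemma}\label{pot}
Let $e$ be a holomorphic lift with values in $F^0\calV$, and let $f$ be a
flat real lift. Set $b=r-f$ and $\phi=Q(e-f,b)$.
\begin{itemize}
\item[(a)] $\ddb\Imag\phi=\beta$.
\item[(b)] Given several such pairs $(e_k,f_k)$, the functions
$$
   g_{kl}=\phi_l-\phi_k+Q(b_k,b_l)
$$
are holomorphic. They satisfy $\Imag g_{kl}=\Imag\phi_l-\Imag\phi_k$ and
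$$
   g_{kl}+g_{lm}+g_{mk}=Q(f_l-f_k,f_m-f_l).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Both $e-r$ and $\bar a$ have values in $F^0\calH$. Therefore
$\bar\partial\phi=Q(e-f,\bar a)=Q(b,\bar a)$. Adding the conjugate equation
gives $\bar\partial\phi+\partial\bar\phi=Q(b,\nabla b)$, and applying $d$
gives $\partial\bar\partial(\phi-\bar\phi)=2\beta$. This proves (a).

Since $\bar\partial Q(b_k,b_l)=Q(b_k-b_l,\bar a)$, we have
$\bar\partial g_{kl}=0$. The function $Q(b_k,b_l)$ is real, and
$$
   Q(b_k,b_l)+Q(b_l,b_m)+Q(b_m,b_k)=Q(b_l-b_k,b_m-b_l).
$$
This proves (b).
\end{proof}

\subsection*{Charts}
Fix a projective morphism $\pi:\bar S'\to\bar S$ from a smooth variety,
which is an isomorphism over $S$, such that $\bar S'-S$ is a normal crossing
divisor. Each $x\in\bar S'$ has a coordinate neighborhood with a Kummer cover
$\Delta^d$ on which the monodromy is unipotent. We call this cover a
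\emph{chart at $x$}, and shrink it when necessary. We treat all $d$
coordinate hyperplanes as boundary components, allowing trivial monodromy.

Write $s_k=e^{2\pi iz_k}$ for the coordinates, $y_k=\Imag z_k$, and
$N(z)=\sum z_kN_k$, where the $N_k$ are the monodromy logarithms. Let
$H\subset V$ be the spaces of multivalued flat sections, and let
$(F_\infty,M)$ be the limit mixed Hodge structure. We use the following
facts.

\begin{itemize}
\item[(H1)] The Hodge filtration is $e^{N(z)}e^{\Gamma(s)}F_\infty$, where
$\Gamma$ is holomorphic on $\Delta^d$, $\Gamma(0)=0$, $\Gamma V\subset H$,
and $[N_k,\Gamma]=0$ along $s_k=0$ \cite{CK,Pearlstein,HP}.
\item[(H2)] Suppose $c\in H$ lies in $W_{l_k}(N_1+\dots+N_k)$ for every $k$,
the monodromy filtrations being centered at $0$. On the region where
$0\leq\operatorname{Re}z_k\leq1$ and $y_1\geq\dots\geq y_d\geq1$, one has
$\|c\|^2\leq C\prod_k(y_k/y_{k+1})^{l_k}$, with $y_{d+1}=1$
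\cite{CKS,Kashiwara}.
\item[(H3)] The space $K=\bigcap_k\ker(N_k|_H)$ is a mixed Hodge substructure
of weights $\leq-1$, and $Q$ polarizes $\Gr^M_{-1}K$ \cite{CKS}. The
inclusion $H_{\pi(x)}\to K$ is a morphism of mixed Hodge structures
\cite{Saito}.
\item[(H4)] As a function with values in $V_\RR$, the real lift $r$ is
bounded on the region where $0\leq\operatorname{Re}z_k\leq1$ and $y_k\geq1$
for all $k$ \cite[Theorem 2.30 and Corollary 2.34]{BPzero}.
\end{itemize}

\begin{lemma}\label{norm}
Let $v:\Delta^d\to H_\CC$ be holomorphic, and suppose that $N_kv=0$ along
$s_k=0$ for every $k$. Then the section $e^{N(z)}v$ of $\calH$ has bounded
Hodge norm near the origin. If $v(0)\in M_{-2}$, its norm tends to zero at
the origin.
\end{lemma}

\begin{proof}
The section is single valued. After permuting the coordinates we may
therefore work in the region of (H2). Write $v=\sum_Jv_J$, where $v_J$
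collects the terms of the Taylor series involving exactly the variables
$s_k$ with $k\in J$. By hypothesis, $v_J$ has values in
$K_J=\bigcap_{k\notin J}\ker N_k$.

Suppose $J\neq\emptyset$, and let $y=\max_{k\in J}y_k$. Then $e^{N(z)}v_J$
has values in $K_J$, and its coefficients in a fixed basis of $K_J$ are
$O(y^Ce^{-2\pi y})$. The kernel of a nilpotent operator lies in $W_0$. So,
for the basis vectors, we can take $l_k=0$ in (H2) whenever $k<\min J$. Their
Hodge norms are then $O(y^C)$, and the norm of $e^{N(z)}v_J$ tends to zero.

The remaining term is the flat section $v(0)\in K$. Here we can take all
$l_k=0$, and we can take $l_d=-1$ if $v(0)\in M_{-2}$.
\end{proof}

\begin{corollary}\label{lift}
Let $f$ be a single valued flat real lift on the intersection of $S$ with a
neighborhood of $x\in\bar S'$. After shrinking the neighborhood, there is a
holomorphic lift $e$ with values in $F^0\calV$ such that $\|e-f\|$ and
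$\|r-f\|$ are bounded.
\end{corollary}

\begin{proof}
Work on a chart at $x$. The mixed Hodge structure
$\bigcap_k\ker N_k\subset V$ contains $f$, so it maps onto $\QQ(0)$. By
strictness, it contains a lift $e_0\in F^0_\infty$. Put
$e=e^{N(z)}e^\Gamma e_0$. By (H1), Lemma~\ref{norm} applies to
$v=e^\Gamma e_0-f$, so $\|e-f\|$ is bounded. Averaging over the group of the
Kummer cover makes $e$ descend. Finally, $r-f$ is the real vector congruent
to $e-f$ modulo $F^0$, and hence $\|r-f\|\leq\sqrt2\,\|e-f\|$.
\end{proof}

\subsection*{Height Jumps}
We write $\Lel(\cdot,s)$ for the Lelong number at $s$. The next statement
combines the regularity, comparison and positivity theorems of~\cite{BP}
with the curvature formula of~\cite{Hain}.

\begin{theorem}[Brosnan--Pearlstein]\label{jump}
On a chart there is a plurisubharmonic function $\bar h$, continuous outside
the strata of codimension $\geq2$, such that $\ddb\bar h$ is a positive
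constant multiple of $\beta$ on $\Delta^{*d}$. For every
$u\in(\CC^*)^d$,
$$
   \bar h(tu)=h(1,\dots,1)(\nu,\nu^\vee)\log|t|+O(1)\qquad(t\to0),
$$
where $h$ is the asymptotic height pairing. The coefficient of $\log|t|$ is
positive if $\nu$ is singular at the origin.
\end{theorem}

Thus, on a chart, the extension of $\beta$ by zero is a closed positive
current proportional to $\ddb\bar h$. A Lelong number can be computed on a
generic line, so this current has a positive Lelong number at the origin
whenever $\nu$ is singular there. Pushing forward from the charts shows that
$T$ is a closed positive current on $\bar S$. By a \emph{potential} of $T$ we
mean a local plurisubharmonic function $\varphi$ with $\ddb\varphi=T$.

\section{Potentials and Lelong Numbers}\label{sec:reg}

Fix $s\in\bar S$, and let $E=\pi^{-1}(s)$.

\begin{proposition}\label{bounded}
If $s\notin\Sigma$, then $T$ has a bounded potential near $s$.
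\end{proposition}

\begin{proof}
Choose a ball $B$ around $s$ and a flat real lift $f$ on $B\cap S$. Cover
$B'=\pi^{-1}(B)$ by open sets carrying lifts $e_k$ as in
Corollary~\ref{lift}, and apply Lemma~\ref{pot} to the pairs $(e_k,f)$. The
functions $\phi_k$ are bounded. Hence the holomorphic functions
$g_{kl}=\phi_l-\phi_k$ extend across the boundary, and they form a cocycle.

Since $\pi$ is a modification of a manifold, $H^1(B',\mathcal O)=0$. Write
$g_{kl}=g_l-g_k$. The functions $\Imag(\phi_k-g_k)$ glue to a function
$\varphi$ on $B\cap S$ with $\ddb\varphi=\beta$. As $\pi$ is proper,
$\varphi$ is bounded near $s$. So it extends to a bounded plurisubharmonic
function, whose Hessian has no mass on $\bar S-S$.
\end{proof}

For the converse, write $j':S\to\bar S'$ for the inclusion and set
$\calK=(j'_*\calH_\QQ)|_E$. This constructible sheaf underlies an object of
the derived category of mixed Hodge modules~\cite[\S4]{Saito}. By (H3), its
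stalks have weights $\leq-1$, and $Q$ polarizes their quotients of weight
$-1$.

\begin{lemma}\label{cup}
Let $\alpha\in H^1(E,\calK)$ be a non-zero Hodge class of type $(0,0)$. Then
$Q(\alpha\cup\alpha)\neq0$ in $H^2(E,\QQ(1))$.
\end{lemma}

\begin{proof}
If $U$ is a smooth affine variety of pure dimension $\geq2$, then
$H^1_c(U,-)$ vanishes on local systems. By removing such open subsets from
$E$ in succession, we find a closed subset $C\subset E$ of dimension $\leq1$
with $\alpha|_C\neq0$.

Let $U\subset C$ be a smooth affine open curve with finite complement, on
which $\calK$ is a variation of mixed Hodge structure. Set
$\mathcal P=\Gr^W_{-1}(\calK|_U)$. The group $H^1_c(U,W_{-2}\calK)$ has
weights $\leq-1$, and $H^1_c(U,\mathcal P)$ has weights $\leq0$. So
$H^1_c(U,\calK)$ has weights $\leq0$, and there is an injection
$$
   \Gr^W_0H^1_c(U,\calK)\hookrightarrow\Gr^W_0H^1_c(U,\mathcal P)
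   =\IH^1(\bar U,\mathcal P),
$$
where $\bar U$ is the smooth completion of $U$.

The map $H^1_c(U,\calK)\to H^1(C,\calK)$ is onto. By semisimplicity, the
image of $\alpha|_C$ in $\Gr^W_0$, which is non-zero, lifts to a Hodge class
$x\in\Gr^W_0H^1_c(U,\calK)$. The cup product takes values in
$H^2(C,\QQ(1))=H^2_c(U,\QQ(1))$, which is pure of weight $0$. It therefore
factors through $\Gr^W_0\otimes\Gr^W_0$, and so
$Q(\alpha\cup\alpha)|_C=Q(x\cup x)$. On each component of $\bar U$, the cup
product polarizes $\IH^1$ by~\cite{Zucker}. Hence $Q(x\cup x)\neq0$.
\end{proof}

\begin{proposition}\label{positive}
If $s\in\Sigma$, then $\Lel(T,s)>0$.
\end{proposition}

\begin{proof}
Suppose that $\Lel(T,s)=0$. The vanishing of a Lelong number is preserved by
pullback along a holomorphic map of generically maximal rank~\cite{Favre}.
Thus the pullback of $T$ to a chart at any $x\in E$ has Lelong number zero at
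the origin. This pullback is the sum of the extension of $\beta$ by zero and
an effective real divisor supported on the coordinate hyperplanes. So the
divisor is zero and, by Theorem~\ref{jump}, $\nu$ is non-singular at the
origin. By averaging, there is a flat rational lift near $x$.

Consequently $0\to\calK\to(j'_*\calV_\QQ)|_E\to\QQ\to0$ is exact, and it
defines a Hodge class $\alpha\in H^1(E,\calK)$ of type $(0,0)$. Cover $E$ by
open sets of $\bar S'$ with pairs $(e_k,f_k)$ as in Corollary~\ref{lift}.
Then $\alpha$ is represented by the cocycle $f_l-f_k$.

The functions $\Imag\phi_k$ extend to bounded potentials of $\pi^*T$, and the
$g_{kl}$ extend holomorphically. Consider the exact sequence of sheaves in
which $\Imag$ maps $\mathcal O$ onto the pluriharmonic functions, with kernel
$\RR$. By Lemma~\ref{pot}(b), its connecting map sends the cocycle
$\Imag\phi_l-\Imag\phi_k$ to $Q(\alpha\cup\alpha)$. This cocycle is a
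coboundary, because $\pi^*T$ has a single potential on a neighborhood of $E$.
So $Q(\alpha\cup\alpha)=0$, and Lemma~\ref{cup} gives $\alpha=0$. There is
therefore a flat lift on a neighborhood of $E$. Since $\pi$ is proper,
$\sing_s(\nu)=0$.
\end{proof}

\section{The Purity Theorem}\label{sec:purity}

\subsection*{Products of Currents}
Let $\varphi_1,\dots,\varphi_k$ be plurisubharmonic functions which are
locally bounded outside an analytic set $Z$ of codimension $\geq k$. Then
$\Theta=\ddb\varphi_1\wedge\dots\wedge\ddb\varphi_k$ is a well-defined closed
positive current. For globally defined currents, this product represents the
product of their cohomology classes. We need the following properties; see
\cite{BT} and \cite[Chapter III, \S\S2, 4 and 7]{Demailly}.

\begin{itemize}
\item[(P1)] Outside $Z$, the current $\Theta$ has no mass on proper analytic
subsets.
\item[(P2)] If $\Lel(\varphi_l,s)>0$ for all $l$, then $\Lel(\Theta,s)>0$.
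\item[(P3)] Suppose that $\varphi_l(s)=-\infty$ for all $l$. Let $\Theta'$ be
obtained by replacing $\varphi_1$ with a plurisubharmonic function of the
form $\epsilon\varphi_1+O(1)$, where $\epsilon>0$. Then
$\Lel(\Theta',s)\leq\epsilon\Lel(\Theta,s)$.
\item[(P4)] A closed positive $(k,k)$-current has no mass on an analytic set
of codimension $>k$. If it is supported on an analytic set of pure
codimension $k$, it is a linear combination of the components.
\end{itemize}

\begin{lemma}\label{mass}
Let $s\in\Sigma$ and $1\leq k<\codim_s\Sigma$. Near $s$, the current $T^k$ is
the extension of $\beta^k$ by zero, and $\Lel(T^k,s)>0$.
\end{lemma}

\begin{proof}
The product is defined by Proposition~\ref{bounded}. It has no mass on
$\bar S-S$ by (P1) and (P4). The last assertion follows from
Proposition~\ref{positive} and (P2).
\end{proof}

\subsection*{The Invariant Part}
Fix $s\in\bar S$ and a small ball $B$ around it. We regard elements of
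$H_s\otimes\CC$ as flat sections on $B\cap S$. Their Hodge norms are bounded
near $s$, by Lemma~\ref{norm} applied on finitely many charts covering
$\pi^{-1}(s)$. For such a section $c$, let $\beta_c$ be the $(1,1)$-form
attached to the hermitian form
$$
   \xi\mapsto|Q(c,a(\xi))|^2 .
$$

\begin{lemma}\label{split}
There are $c_1,\dots,c_m\in H_s\otimes\CC$ such that, after shrinking $B$,
$$
   \beta^k\leq2k\,\beta^{k-1}\wedge\sum_l\beta_{c_l}
$$
on $B\cap S$ for every $k>\delta(s)$.
\end{lemma}

\begin{proof}
Let $I^{0,-1}$ be the indicated piece of the Deligne bigrading of $H_s$. Its
dimension is $m=h^{-1,0}(\calH)-\delta(s)$. By (H3), the hermitian form
$iQ(c,\bar c')$ is positive definite on $I^{0,-1}$. Let $c_1,\dots,c_m$ be an
orthonormal basis.

We claim that, for $c\in I^{0,-1}$, the distance from $c$ to $\calH^{0,-1}$
in the Hodge norm tends to zero at $s$. Since $\pi^{-1}(s)$ is compact, it is
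enough to check this at the origin of each chart. If $c'\in K\cap F^p_\infty$,
then $e^{N(z)}e^\Gamma c'$ is a section of $F^p$. Its difference with $c'$
tends to zero, by Lemma~\ref{norm} with $v=(e^\Gamma-1)c'$. By the same
lemma, the elements of $K\cap M_{-2}$ have norms tending to zero. Now
$$
   c\in K\cap F^0_\infty,\qquad
   \bar c\in K\cap F^{-1}_\infty+K\cap M_{-2}.
$$
So the distances from $c$ to $F^0$ and to $\bar F^{-1}$ both tend to zero.
The Hodge decomposition is orthogonal, and the claim follows.

Let $c_l^0$ be the component of $c_l$ in $\calH^{0,-1}$. By the claim, the
Gram matrix of the $c_l^0$ tends to the identity. Let
$G\subset\calH^{-1,0}$ be the span of their conjugates. Near $s$, it has
dimension $m$, and for $x\in\calH^{-1,0}$ we have
$$
   \|\operatorname{pr}_Gx\|^2\leq2\sum_l|Q(c^0_l,x)|^2=2\sum_l|Q(c_l,x)|^2 .
$$
Decomposing $a$ along $G^\perp\oplus G$ gives $\beta=\beta'+\beta''$. Here
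$\beta'$ is semi-positive of rank at most $\delta(s)$, and
$0\leq\beta''\leq2\sum_l\beta_{c_l}$. For $k>\delta(s)$ we have
$(\beta')^k=0$, and so
$$
   \beta^k=\beta''\wedge\sum_{p=0}^{k-1}\beta^p\wedge(\beta')^{k-1-p}
   \leq k\,\beta''\wedge\beta^{k-1}. \qedhere
$$
\end{proof}

\begin{proposition}\label{hessian}
Let $c\in H_s\otimes\CC$. After shrinking $B$, for each $\epsilon>0$ there is
a bounded real $C^\infty$ function $v$ on $B\cap S$ such that
$$
   \beta_c\leq\ddb v+\epsilon\beta .
$$
\end{proposition}

\begin{proof}
The form $Q(c,\nabla r)$ is closed. The group $H_1(B\cap S)$ is generated by
small loops around general points of the boundary divisors. Since $\Sigma$
has codimension at least $2$, there is a flat lift $f$ near each such point,
and $Q(c,r-f)$ is a primitive there. Hence $Q(c,\nabla r)=d\psi$ for a single
valued function $\psi$ on $B\cap S$. On a chart, $\psi$ differs by a constant
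from $Q(c,r-f_0)$, where $f_0$ is any multivalued flat lift. By (H4), we can
shrink $B$ so that $|\psi|\leq C$.

We show that $v=|\psi|^2+(C^2/\epsilon)\|c\|^2$ has the required property. It
is enough to check the inequality on a holomorphic disk in $B\cap S$, with
coordinate $z$. Write
$$
   \nabla_z=D_z+\theta,\qquad\nabla_{\bar z}=D_{\bar z}+\theta^*,
$$
where $D$ is the Chern connection of $\bigoplus\calH^{p,q}$ and $\theta$ is
the Higgs field. Thus $\theta$ has type $(-1,1)$, $D_{\bar z}\theta=0$, and
$\theta$ and $\theta^*$ are infinitesimal isometries of $Q$.

Since $c$ is flat, $D_zc=-\theta c$ and $D_{\bar z}c=-\theta^*c$. Therefore
$\partial_z\|c\|^2=-2\langle\theta c,c\rangle$, and
\begin{equation}\label{flatnorm}
   \partial_z\partial_{\bar z}\|c\|^2=2\|\theta c\|^2+2\|\theta^*c\|^2 .
\end{equation}

On the disk, write $a$ for $\nabla_zr\in\calH^{-1,0}$. Flatness of $\nabla$
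gives
$$
   D_{\bar z}a+\theta^*a=\nabla_{\bar z}\nabla_zr=D_z\bar a+\theta\bar a .
$$
Comparing the components in $\calH^{-1,0}$, we find
$D_{\bar z}a=\theta\bar a$. Consequently
$$
   \psi_{z\bar z}=Q(c,\theta\bar a+\theta^*a)
   =-Q(\theta c,\bar a)-Q(\theta^*c,a).
$$
Since $\psi_z=Q(c,a)$, it follows that
\begin{align*}
   \partial_z\partial_{\bar z}|\psi|^2
   &=|\psi_z|^2+|\psi_{\bar z}|^2+2\operatorname{Re}(\bar\psi\psi_{z\bar z})\\
   &\geq|Q(c,a)|^2-2C\bigl(\|\theta c\|+\|\theta^*c\|\bigr)\|a\|\\
   &\geq|Q(c,a)|^2-\epsilon\|a\|^2
      -\frac{2C^2}{\epsilon}\bigl(\|\theta c\|^2+\|\theta^*c\|^2\bigr).
\end{align*}
Adding $C^2/\epsilon$ times~\eqref{flatnorm} gives
$v_{z\bar z}\geq|Q(c,a)|^2-\epsilon\|a\|^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{purity}]
Let $k=\codim_s\Sigma-1$, so that $k\geq1$. By Lemma~\ref{mass}, the number
$\gamma=\Lel(T^k,s)$ is positive, and $\beta^k$ is not identically zero.
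Hence $k\leq\rho$.

Suppose that $k>\delta(s)$. Let $\varphi$ be a potential of $T$ near $s$, and
fix $\epsilon$ with $0<\epsilon<1/2k$. Applying Proposition~\ref{hessian} to
the sections $c_l$ of Lemma~\ref{split}, we find a bounded function $v$ on
$B\cap S$ with
$$
   \sum_l\beta_{c_l}\leq\ddb(v+\epsilon\varphi).
$$
The function $v+\epsilon\varphi$ is plurisubharmonic on $B\cap S$, and it is
bounded above near every point of $B$. So it extends to a plurisubharmonic
function $\varphi'=\epsilon\varphi+O(1)$ on $B$. By Lemma~\ref{split}, the
inequality
$$
   T^k\leq2k\,T^{k-1}\wedge\ddb\varphi'
$$
holds on $B\cap S$. The left side has no mass outside $S$, and the right side
is positive, so it holds on $B$. Taking Lelong numbers at $s$ and using (P3),
we get $\gamma\leq2k\epsilon\gamma<\gamma$. This is a contradiction.
\end{proof}

\section{Intersection Numbers}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{global}]
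(a) In both cases, $T^{\rho+1}$ is defined on $\bar S$ and represents
$\lambda^{\rho+1}$. It vanishes on $S$, and hence on $\bar S-\Sigma$ by (P1).
By (P4), it equals $\sum m_Z[Z]$. The coefficient $m_Z$ is its Lelong number
at a general point of $Z$, which is positive by Proposition~\ref{positive}
and (P2).

(b) Let $W'\to W$ be a resolution. By Proposition~\ref{bounded}, $T$ pulls
back to a current on $W'$ with bounded local potentials. The $m$-th power of
this current has total mass $\lambda^m\cdot W$. By (P1), all of the mass lies
over $W\cap S$.

(c) If $\Sigma=\emptyset$, apply (b). Otherwise, blow up a point of $\Sigma$,
with exceptional divisor $D$. By Proposition~\ref{positive}, the pullback of
$T$ is at least $\gamma[D]$ for some $\gamma>0$. Decreasing $\gamma$, we may
assume that $\lambda-\gamma D$ is a K\"ahler class. It contains a closed
positive current which equals $\beta$ on $S$. For a closed positive current
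in a K\"ahler class, the integral of the $d$-th power of the absolutely
continuous part is at most the $d$-th power of the class~\cite{Boucksom}.
Thus
$$
   \int_S\beta^d\leq(\lambda-\gamma D)^d=\lambda^d-\gamma^d. \qedhere
$$
\end{proof}

\section{Hyperplane Sections}\label{sec:hyper}

We return to the notation of~\eqref{ggseq}. If $\zeta|_Y=0$ for a possibly
singular $Y$, then $\zeta$ lifts to $H^{2n}(X,Y)$. Specialization turns this
lift into a flat lift on the nearby smooth members. Therefore
\begin{equation}\label{easy}
   \sing_Y(\nu_\zeta)\neq0\ \Longrightarrow\ \zeta|_Y\neq0 .
\end{equation}
The same argument applies when $X$ varies.

\begin{proof}[Proof of Theorem~\ref{exist}]
The set $Z=\{Y\in|L|:\zeta|_Y\neq0\}$ is Zariski closed. It contains no
smooth member, since $\zeta$ is primitive. Suppose that $W\cap Z=\emptyset$.
As $\dim W\geq1$, the set $Z$ has codimension at least $2$. So there is a
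Lefschetz pencil $\ell\subset|L|$ disjoint from $Z$.

Let $g:\tilde X\to\ell$ be the total space of the pencil. The pullback of
$\zeta$ vanishes on every fiber, so it lies in the first step of the Leray
filtration. Its square is non-zero by the Hodge--Riemann relations, so it
does not lie in the second step. Thus it has a non-zero image in
$H^1(\ell,R^{2n-1}g_*\QQ)$.

By the local invariant cycle theorem, this group is the intersection
cohomology of the local system over the smooth locus $\ell^\circ$. The
constant summand $H^{2n-1}(X)$ contributes nothing, because
$\ell\cong\mathbb P^1$. So the group injects into
$H^1(\ell^\circ,\calH_\QQ)$, where the image of $\zeta$ is a non-zero
multiple of the class of $\nu_\zeta$. It follows that $r$ is not flat. Hence
$\beta\neq0$, and $\lambda$ is a positive multiple of the hyperplane class.

By~\eqref{easy}, $W$ does not meet $\Sigma$. Theorem~\ref{global}(b) now
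gives $\int_{W\cap S}\beta^{\dim W}>0$, contrary to the hypothesis on the
rank. So $\zeta|_Y\neq0$ for some $Y\in W$.

The last assertion is standard~\cite{BFNP}. For weight reasons, $\zeta$ has a
non-zero pullback to a resolution $\tilde Y$ of $Y_{\rm red}$. This pullback
pairs non-trivially with a Hodge class in $H^{2n-2}(\tilde Y)$. For $n\leq2$
that class is algebraic, and we push it forward to $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spread}]
Let $e=\dim|L_0|$. By Theorem~\ref{purity}, some component $Z$ of $\Sigma$
through $s$ has dimension at least $\dim A+e-\delta(s)-1$. By~\eqref{easy},
the fiber of $Z$ over $0$ has dimension at most $e-c$ at $s$. The image of
$Z$ in $A$ is closed, and its dimension is therefore at least
$\dim A-(\delta(s)+1-c)$. Applying~\eqref{easy} at the points of $Z$
completes the proof.
\end{proof}

\end{document}
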